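\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[Plurisubharmonic defining functions]{On the Gallagher--Harz domains without plurisubharmonic defining functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gallagher and Harz that, for every $k\ge3$, an explicit domain in $\C^2$ is pseudoconvex, is of type $2k$ at the origin, and has no $\mathcal{C}^2$-smooth local defining function there which is plurisubharmonic on the boundary. Both the local and the bounded version follow from one formula for the complex Hessian. We also shorten the proofs of their existence theorems at points of type $4$.
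\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the failure of pseudoconvex domains to have plurisubharmonic defining functions. Pseudoconvexity controls the complex Hessian of a defining function in the complex tangential directions. At weakly pseudoconvex points it may be impossible to gain control in the remaining directions by changing the defining function.

The worm domain of Diederich--Forn{\ae}ss \cite{DF} shows that there are global obstructions. Local obstructions were found by Forn{\ae}ss \cite{F} and, at a point of type $6$ of a real-analytic boundary in $\C^2$, by Behrens \cite{B}. Gallagher--Harz \cite[Section 3]{GH} gave polynomial examples in $\C^2$ of every even type $2k\ge6$, in a local and a bounded version, which rule out all defining functions of class $\mathcal{C}^2$. In these examples, the quotient $h$ of a plurisubharmonic defining function and the given one would have to solve a differential equation along certain boundary curves, and this equation has no real solution. Mernik \cite{M1} derived the equation for general domains.

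In the main part of this paper, we reprove both versions of the Gallagher--Harz theorem, for the same domains and the same class of defining functions, see Theorems \ref{T:local} and \ref{T:global}. One detail of the original statement needs a correction, see Remark \ref{R:second}.

The nonexistence proof in \cite{GH} first bounds the order of vanishing of $h_z$, then finds its leading term, and finally integrates $dh$ over small circles in the boundary. We keep these circles but need no asymptotics for $h_z$. At a point where $h$ is maximal on the circle, $zh_z$ is real. It therefore drops out of the Hessian in one explicit direction, and what remains is negative. The maximum point plays the role that averaging over rotations plays in the study of Hartogs domains, see, e.g., \cite{AH}.

The longest step in \cite[Section 3]{GH} is the pseudoconvexity of the bounded domain. There the boundary is split into regions, which are treated by numerical estimates for the Levi form or for the determinant of the Hessian. We replace this by one chain of inequalities, \eqref{E:chain}, which covers all these regions and all $k$ at once.

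The last section is independent of the main part. It treats the two existence theorems at points of type $4$ from \cite[Sections 5 and 6]{GH}, see Theorem \ref{T:four}. Here the gain is more modest. The use of multipliers built from derivatives of the Levi form, and of a correction term quadratic in the defining function, is taken from \cite{GH}. By writing the boundary as a graph, we avoid the normal derivatives and the Taylor expansions off the boundary that occur in \cite{GH} and in the earlier work \cite{M2}.

\section{Preliminaries}

We write $(z,w)$, $w=u+iv$, for the coordinates of $\C^2$, and ``smooth'' stands for $\mathcal{C}^\infty$. Landau symbols refer to the approach to the origin.

\subsection{Defining functions}
For $\xi,\xi'\in\C^2$ and $(z_1,z_2)=(z,w)$, put
\[
 \xi f=\xi_1f_z+\xi_2f_w,\qquad
 H_f(\xi,\xi')=\sum_{j,l}f_{z_j\bar z_l}\,\xi_j\overline{\xi'_l},\qquad
 H_f(\xi)=H_f(\xi,\xi).
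\]
A local defining function for $\Omega$ is a real function $r$ on an open set $U$ with $\Omega\cap U=\{r<0\}$ and $dr\ne0$ on $b\Omega\cap U$. It is plurisubharmonic on the boundary if $H_r\ge0$ at all points of $b\Omega\cap U$. The Levi form at a boundary point is $H_r(\xi)$, where $\xi\neq0$ and $\xi r=0$. A boundary point near which the Levi form is nonnegative is strictly or weakly pseudoconvex according as the Levi form is positive or zero at that point.

If $r$ is a smooth and $\rho$ a $\mathcal{C}^2$-smooth local defining function, then $\rho=hr$ with $h>0$ of class $\mathcal{C}^1$, and
\begin{equation}\label{E:product}
 H_\rho(\xi)=hH_r(\xi)+2\RE\big(\xi h\cdot\overline{\xi r}\big)\quad\text{on }b\Omega.
\end{equation}
Indeed, differentiate $d\rho=h\,dr+r\,dh$, and note that for continuous $g$ the product $rg$ has differential $g\,dr$ at the zeros of $r$. If $h$ is smooth, then \eqref{E:product} also holds off the boundary, with the additional term $rH_h(\xi)$ on the right.

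\subsection{Finite type}
In $\C^2$, the type of a boundary point equals the maximal order of vanishing of $r$ along nonsingular complex curves through that point \cite{K,BG}. In particular, the origin is of type $2k$ if
\begin{equation}\label{E:type}
 r=u+c|z|^{2k}+o\big(|z|^{2k}+|w|\big),\qquad c>0.
\end{equation}
For if $g$ is holomorphic and vanishes to order $j\le\infty$ at $0$, then $r(z,g(z))$ vanishes to order $\min\{j,2k\}$, because $|z|^{2k}$ is not harmonic.

\section{The counterexamples}

Fix an integer $k\ge3$ and write $t=|z|^2$. The domains of Gallagher--Harz are $\Omega=\{r<0\}$, where $r=u+P(t,v)+\varepsilon|w|^2$, $\varepsilon\in\{0,1\}$, and
\[
 P(t,v)=\frac{t^k}{k^2}-\frac{2t^{k-1}v}{(k-1)^2}+\frac{t^{k-2}v^2}{(k-2)^2}+t^{2k-1}.
\]
Set $A=tP_t$ and $B=tA_t$. With $m=t^{k-2}$ and $a=|v-t|$, we have
\begin{equation}\label{E:AB}
\begin{gathered}
 A=m\Big(\frac{t^2}{k}-\frac{2tv}{k-1}+\frac{v^2}{k-2}+(2k-1)t^{k+1}\Big),\\
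 A_v=\frac{2m}{k-2}\Big(v-t+\frac{t}{k-1}\Big),\qquad
 B=ma^2+(2k-1)^2m^2t^3.
\end{gathered}
\end{equation}
Note that $zr_z=A$, $|z|^2r_{z\bar z}=B$ and $zr_{z\bar w}=\frac i2A_v$. So at the point $(z,w)$, every vector of the form $\xi=(z,\eta)$ satisfies
\begin{equation}\label{E:Hessian}
 \xi r=A+\eta r_w,\qquad H_r(\xi)=B+A_v\IM\eta+r_{w\bar w}|\eta|^2.
\end{equation}

If $z\ne0$ and $r_w\neq0$, we get the Levi form by taking $\eta=-A/r_w$, which is a real multiple of $r_u+ir_v$. As $r_{w\bar w}\ge\varepsilon$, it obeys
\begin{equation}\label{E:Levi}
 H_r(\xi)\ge B-\theta|A_v||\eta|+\varepsilon|\eta|^2,\qquad
 \theta=\frac{|r_v|}{\sqrt{r_u^2+r_v^2}}\le1.
\end{equation}
If $z=0$, then $r_z=0$, and the Levi form is
\begin{equation}\label{E:axis}
 r_{z\bar z}(0,w)=P_t(0,v)=\begin{cases}v^2,&k=3,\\0,&k>3.\end{cases}
\end{equation}

\begin{theorem}[Gallagher--Harz]\label{T:local}
Let $\varepsilon=0$.
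\begin{itemize}
 \item[(i)] The origin is a boundary point of type $2k$, and $\Omega\cap U$ is pseudoconvex for a small ball $U$ around it. The weakly pseudoconvex points of $b\Omega\cap U$ are the origin alone if $k=3$, and the points with $z=0$ if $k>3$.
 \item[(ii)] No $\mathcal{C}^2$-smooth local defining function for $\Omega$ near $0$ is plurisubharmonic on the boundary.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The type is given by \eqref{E:type}. Since $|v|\le a+t$, \eqref{E:AB} yields
\[
 AA_v=\OO\big(m^2(a+t)^3\big)=\OO(m^2a^3+m^2t^3)=\OO(B).
\]
In \eqref{E:Levi} we have $\eta=\OO(A)$ and $\theta=o(1)$. Hence the Levi form is at least $B/2>0$ at boundary points near $0$ with $z\ne0$. The points with $z=0$ are covered by \eqref{E:axis}.

(ii) Let $\rho=hr$ be a $\mathcal{C}^2$-smooth local defining function near $0$. Since $r_u(0)=1$, for small $t>0$ the boundary contains a circle $\{|z|^2=t,\ w=u(t)+it\}$, where $u(t)\to0$ as $t\to0$. We work at a point $(z,w)$ at which $h$ is maximal on this circle. The angular derivative $-2\IM(zh_z)$ vanishes there, so $zh_z$ is real.

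Put $\delta=t^{k-1/2}$. As $v=t$, \eqref{E:AB} shows that, for $t\to0$,
\[
 A=o(\delta),\qquad B=\OO(\delta^2),\qquad A_v/\delta\to+\infty.
\]
Take $\xi=(z,\eta)$ with $\eta=-(A+i\delta)/r_w$. Then $\eta/\delta\to-2i$, because $r_w(0)=\frac12$. Moreover, $\xi r=-i\delta$ is purely imaginary, so $zh_z$ contributes nothing to \eqref{E:product}. With \eqref{E:Hessian} we obtain
\[
 H_\rho(\xi)=hH_r(\xi)+2\RE(i\delta\eta h_w)=hA_v\IM\eta+\OO(\delta^2).
\]
Thus $H_\rho(\xi)/\delta^2\to-\infty$, and $H_\rho(\xi)<0$ for all small $t$.
\end{proof}

\begin{theorem}[Gallagher--Harz]\label{T:global}
Let $\varepsilon=1$.
\begin{itemize}
 \item[(i)] $\Omega$ is bounded and connected, and $b\Omega$ is a real-analytic hypersurface without singularities.
 \item[(ii)] $\Omega$ is pseudoconvex, and the origin is a boundary point of type $2k$. The weakly pseudoconvex boundary points are $(0,0)$ and $(0,-1)$ if $k=3$, and the boundary points with $z=0$ if $k>3$.
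 \item[(iii)] No $\mathcal{C}^2$-smooth local defining function for $\Omega$ near $0$ is plurisubharmonic on the boundary.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Both $A$ and $P$ vanish at $t=0$. Integrating $tA_t=B\ge(2k-1)^2t^{2k-1}$ and then $tP_t=A$ gives $A\ge(2k-1)t^{2k-1}$ and $P\ge t^{2k-1}$. Since $r=|w+\frac12|^2-\frac14+P$, the set $\Omega$ is bounded. It is connected because $P$ increases with $t$, so that $\Omega$ retracts onto the disc $\{z=0,\ |w+\frac12|<\frac12\}$. On $\{r=0\}$, we have $zr_z=A>0$ if $z\ne0$, and $|r_w|=\frac12$ if $z=0$.

(ii) By \eqref{E:type} and \eqref{E:axis}, it suffices to show that the Levi form is positive at boundary points with $z\ne0$. Where $r_w=0$, it is $r_{w\bar w}\ge1$. Elsewhere, by \eqref{E:Levi}, we only need $\theta^2A_v^2<4B$.

Let $F=v^2+P$. On $b\Omega$ we have $r_u^2=(1+2u)^2=1-4F$, so $F\le\frac14$. It follows that $|v|\le\frac12$, $t<1$ and $m^5\le t^{2k-1}\le\frac14$. In particular, $m\le\min\{t,\frac45\}$.

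As a function of $v$, $F$ is a nonnegative quadratic polynomial with leading coefficient at most $2$. Hence $r_v^2=F_v^2\le8F$. Further, $2v^2\le|v|\le a+t$, and termwise estimation gives $P\le(\frac19+\frac14+\frac14+1)t\le2t$. Therefore
\[
 \theta^2=\frac{r_v^2}{1-4F+r_v^2}\le\frac{8F}{1+4F}\le8F\le4(a+5t).
\]
By \eqref{E:AB}, $|A_v|\le2m(a+\frac t2)$. Using also $\theta\le1$ and $2at\le\frac{a^2}{5t}+5t^3$, we conclude that
\begin{equation}\label{E:chain}
\begin{split}
 \frac{\theta^2A_v^2}{4m^2}
 &\le a^2+at+\frac{\theta^2t^2}{4}
 \le a^2+2at+5t^3\\
 &\le\Big(1+\frac1{5t}\Big)a^2+10t^3
 <\frac{a^2}{m}+25t^3\le\frac{B}{m^2}.
\end{split}
\end{equation}
The strict inequality holds since $t>0$ and $m+\frac m{5t}\le\frac45+\frac15$.

(iii) The proof of Theorem \ref{T:local}(ii) did not use the value of $\varepsilon$.
\end{proof}

\begin{remark}\label{R:second}
For $k=3$, the arXiv version of \cite{GH} lists only the origin as a weakly pseudoconvex point of the bounded domain. By \eqref{E:axis}, the point $(0,-1)$ has to be added. In fact, the antiholomorphic map $(z,w)\mapsto(\bar z,-1-\bar w)$ preserves $r$ and exchanges the two points.
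\end{remark}

\section{Plurisubharmonicity near boundary points of type 4}

Now let $\Omega\subset\C^2$ be any pseudoconvex domain with smooth boundary, and let $p$ be a weakly pseudoconvex boundary point. Choose a smooth local defining function $r$ and a nonvanishing tangential $(1,0)$-vector field $L$, and put $\lambda=H_r(L)$. The point $p$ is of type $4$ if and only if $L\bar L\lambda(p)$ and $LL\lambda(p)$ are not both zero \cite[Proposition 2.8]{K}. Following \cite{GH}, it is of \emph{strict type $4$} if $L\bar L\lambda(p)>|LL\lambda(p)|$. Since $\lambda|_{b\Omega}$ and its differential vanish at $p$, a change of $r$ or $L$ multiplies both sides of this inequality by the same positive number.

We may thus assume that $p=0$ and $r=u+f(z,v)$, and take
\[
 N=\frac1{r_w}\frac{\partial}{\partial w},\qquad
 L=\frac{\partial}{\partial z}-r_zN,\qquad \alpha=H_r(L,N).
\]
Then $Lr=0$ and $Nr=1$, and $L,N,\lambda,\alpha$ do not depend on $u$. In particular, $\lambda\ge0$ on a full neighborhood of $0$. For a small fixed $\tau>0$ and all $q$ near $0$, Taylor's formula gives $0\le\lambda(q-\tau\nabla\lambda(q))\le\lambda(q)-\frac\tau2|\nabla\lambda(q)|^2$. This is the classical estimate
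\begin{equation}\label{E:gradient}
 |\nabla\lambda|=\OO(\sqrt\lambda).
\end{equation}

\begin{lemma}\label{L:criterion}
Suppose that a smooth function $h>0$ near $0$ satisfies
\begin{equation}\label{E:criterion}
 Lh+\alpha h=\OO(\sqrt\lambda)\qquad\text{and}\qquad H_h(L)=\OO(\sqrt\lambda).
\end{equation}
Then $\Omega$ has a smooth local defining function which is plurisubharmonic on a neighborhood of $0$.
\end{lemma}

\begin{proof}
For $\sigma=hr$, the product rule gives
\[
 H_\sigma(L)=h\lambda+rH_h(L),\qquad H_\sigma(L,N)=Lh+\alpha h+rH_h(L,N).
\]
Write $\xi=xL+yN$ with $x,y\in\C$, and set $s=|rx|+|y|$ and $E=\sigma^2|\xi|^2+|\xi\sigma|^2$. Since $\xi\sigma=hy+r\,\xi h$, we have $s^2=\OO(E)$. Hence, near $0$ and with suitable positive constants,
\[
 H_\sigma(\xi)\ge h\lambda|x|^2-C_1\sqrt\lambda\,|x|s-C_1s^2\ge-C_2s^2\ge-CE.
\]
Let $\psi=1+|z|^2+|w|^2$. The local defining function $\rho=\sigma+4C\sigma^2\psi$ satisfies
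\[
 H_\rho(\xi)=(1+8C\sigma\psi)H_\sigma(\xi)
 +4C\big[2\psi|\xi\sigma|^2+4\sigma\RE(\xi\sigma\cdot\overline{\xi\psi})+\sigma^2|\xi|^2\big].
\]
Near $0$, the first term is at least $-2CE$. The bracket is at least $E/2$ as soon as $|\xi\psi|\le|\xi|/4$. So $H_\rho\ge0$ near $0$.
\end{proof}

\begin{theorem}[Gallagher--Harz]\label{T:four}
Let $p$ be of type $4$, and assume that
\begin{itemize}
 \item[(a)] $p$ is of strict type $4$, or
 \item[(b)] some smooth local defining function near $p$ is plurisubharmonic on the boundary.
\end{itemize}
Then $\Omega$ has a smooth local defining function which is plurisubharmonic on a neighborhood of $p$.
\end{theorem}

\begin{proof}
For a smooth complex-valued function $c$, put $\phi_c=2\RE(cL\lambda)$. By \eqref{E:gradient},
\[
 \phi_c=\OO(\sqrt\lambda),\qquad L\phi_c=S(c)+\OO(\sqrt\lambda),
 \qquad\text{where } S(c)=c\,LL\lambda+\bar c\,L\bar L\lambda.
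\]

We begin with the first condition in \eqref{E:criterion}. In case (a), the $\R$-linear map $S\colon\C\to\C$ is invertible at each point near $0$, and $h=1+\phi_c$ with $c=-S^{-1}(\alpha)$ is a solution. In case (b), let $\rho=gr$ be the given defining function, and let $h$ be independent of $u$ and equal to $g$ on $b\Omega$. On $b\Omega$, the Cauchy--Schwarz inequality yields
\[
 |Lh+\alpha h|^2=|H_\rho(L,N)|^2\le H_\rho(L)H_\rho(N)=\OO(\lambda).
\]
As $Lh+\alpha h$ and $\lambda$ do not depend on $u$, the condition holds near $0$.

Since $0$ is of type $4$, there is a constant $c$ with $S(c)\ne0$ at $0$. Let $\phi=\phi_c$, so that $L\phi(0)\neq0$. For smooth real $b$, both $b\phi^2$ and $L(b\phi^2)$ are $\OO(\sqrt\lambda)$, while $H_{b\phi^2}(L)=2b|L\phi|^2+\OO(\sqrt\lambda)$. Therefore
\[
 h-\frac{H_h(L)}{2|L\phi|^2}\,\phi^2
\]
is positive near $0$ and satisfies both conditions in \eqref{E:criterion}. Lemma \ref{L:criterion} completes the proof.
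\end{proof}

\end{document}
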